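\documentclass[11pt, reqno]{amsart}
\usepackage[top=2.5cm,left=2.7cm,right=2.7cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,dsfont}
\usepackage{hyperref}

\newtheorem{thm2}{Theorem}
\newtheorem{cor2}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\C}{\mathds{C}}
\newcommand{\Q}{\mathds{Q}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\one}{\mathds{1}}

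\begin{document}

\title[MCK decompositions: descent and uniqueness]{Multiplicative Chow--K\"unneth decompositions:\\ descent and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification:} 14C15, 14C25, 14C30}
\thanks{{\em Key words and phrases}: Algebraic cycles, Chow motives, multiplicative Chow--K\"unneth decomposition, derivations, varieties of K3 type, decomposition theorem.}

\begin{abstract}
We show that a smooth projective variety with finite-dimensional motive has a multiplicative Chow--K\"unneth decomposition as soon as it is the image of a variety that has one. No condition is imposed on the morphism. The main input is that the existence of such a decomposition is a linear problem: the grading operator of cohomology must lift to a derivation of the Chow motive. Under conjectures of Grothendieck, Kimura and Murre, the same description shows that the decomposition is unique for every regular variety and for every variety with non-zero Euler characteristic. For surfaces and fourfolds of K3 type, uniqueness needs only finite-dimensionality. We also prove, unconditionally, the corresponding descent and uniqueness statements for multiplicative decompositions of derived direct images.
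\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative Chow--K\"unneth decompositions}
The Chow motive $\h(X)$ of a smooth projective variety $X$ is a commutative algebra. A \emph{multiplicative Chow--K\"unneth} (MCK) decomposition of $X$, in the sense of Shen--Vial \cite{SV}, is a grading of this algebra that lifts the grading of $\HH^*(X)$. Abelian varieties \cite{Beau, DM, Kun} and K3 surfaces \cite{BV, SV} have one, and Beauville's splitting principle \cite{Beau3} led Shen and Vial to conjecture the same for all hyper-K\"ahler varieties. Many varieties have none.

Fu, Laterveer and Vial \cite[Question~2.10]{FLV} ask what the ``building blocks'' of the class of varieties with an MCK decomposition are, and when the decomposition is unique. We prove that this class is closed under taking smooth images, and we determine how uniqueness can fail. Both results apply to arbitrary varieties, under hypotheses that are conjectured always to hold. We do not prove the conjecture of Shen and Vial.

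Two such hypotheses will be used throughout. The first concerns a variety $X$, and the second a Chow--K\"unneth decomposition $\{\pi^i\}$ of $X$.
\begin{enumerate}
\item[(N)] Every homologically trivial element of $\End\h(X)$ is nilpotent.
\item[(V)] For every $\gamma\in\End\h(X)$ and all $j>i$, we have $\pi^j\circ\gamma\circ\pi^i=0$.
\end{enumerate}
Property (N) holds when $\h(X)$ is finite-dimensional \cite[Proposition~7.5]{Kimura}, in particular for curves and for all varieties with motive of abelian type. Property (V) is a special case of Murre's conjecture (B) for $X\times X$; see \cite{Mur, J94}.

\subsection{Descent}
Most known constructions of MCK decompositions go upwards, to products, projective bundles and blow-ups; see \cite{SV2, Xu}. In the other direction, Shen--Vial \cite{SV2} descend along a generically finite morphism $f$ for which ${}^t\Gamma_f\circ\Gamma_f$ is of grade $0$. This condition can fail (Remark~\ref{rmk:notgraded}), and checking it is a substantial part of their work on the Hilbert cube. Descent with no condition on the morphism is known for maps between curves and between regular surfaces \cite[Remark~4.3]{FLV}, where an MCK decomposition amounts to the vanishing of a modified diagonal. Our main result covers all dimensions and all relative dimensions.

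\begin{thm2}\label{T:descent}
Let $f\colon X\to Y$ be a surjective morphism of smooth projective varieties, and let $\{\pi^i\}$ be an MCK decomposition of $X$. Assume one of the following:
\begin{enumerate}[$(a)$]
\item $Y$ satisfies {\rm(N)}; for instance, $X$ or $Y$ has finite-dimensional motive;
\item $\{\pi^i\}$ satisfies {\rm(V)};
\item $f$ is finite, and $\{\pi^i\}$ satisfies motivic hard Lefschetz with respect to a class of grade $0$ in $f^*\CH^1(Y)$.
\end{enumerate}
Then $Y$ has an MCK decomposition.
\end{thm2}

This gives unconditional results on both existence and non-existence.

\begin{cor2}\label{C:intro}
Let $Y$ be a smooth projective variety.
\begin{enumerate}[$(i)$]
\item If $Y$ is the image of a product of abelian varieties, hyperelliptic curves, generalized Kummer varieties and varieties with Tate motive, then $Y$ has an MCK decomposition.
\item If $Y$ has motive of abelian type and no MCK decomposition, then no smooth projective variety mapping onto $Y$ has an MCK decomposition.
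\end{enumerate}
\end{cor2}

In particular, the failure of multiplicativity in $(ii)$ cannot be repaired by blowing up, by passing to a finite cover, or by passing to the total space of a fibration.

The idea of the proof is to replace the projectors $\pi^i$ by the single correspondence $\sum_i i\,\pi^i$. Multiplicativity says that this correspondence is a \emph{derivation} of $\h(X)$. Unlike idempotence, this is a linear condition, and the projection formula shows that it survives push-forward. Under (N), the projectors can be recovered from any derivation with the correct cohomology class (Theorem~\ref{thm:criterion}).

The method has a counterpart in homotopy theory, where formality is detected by lifting the grading derivation; see Kaledin \cite{Kal} and Manetti \cite{Man}. Theorem~\ref{T:descent} is a motivic analogue of the theorem of Milivojevi\'c--Stelzig--Zoller \cite{MSZ} that formality is preserved under domination; see also \cite{Emp}. A link between MCK decompositions and mixed Hodge formality appears in \cite{Mag}.

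\subsection{Uniqueness}
In \cite{FLV}, uniqueness is proved for curves, for cubic threefolds and fivefolds, and for regular surfaces and cubic fourfolds with finite-dimensional motive. It is also noted there that uniqueness fails for abelian varieties, because of translations. We show that in general the Picard variety controls the whole ambiguity.

\begin{thm2}\label{T:unique}
Let $X$ be a smooth projective variety that has finite-dimensional motive and satisfies the Lefschetz standard conjecture. Assume that $X$ has an MCK decomposition satisfying {\rm(V)}. Then the set of all MCK decompositions of $X$ is a torsor under a $\Q$-subspace of $\Pic^0(X)\otimes\Q$. It has exactly one element if $\HH^1(X)=0$, or if $\chi(X,\Omega^p_X)\neq0$ for some $p$.
\end{thm2}

The last condition holds whenever the topological Euler characteristic is non-zero. Recall that $X$ is \emph{of K3 type} if $\dim X=2m$ and its only non-zero Hodge numbers off the diagonal are $h^{m+1,m-1}=h^{m-1,m+1}=1$. Such varieties are regular, so the general conjectures give a positive answer to the uniqueness part of \cite[Question~1]{FLV}. In dimensions $2$ and $4$, finite-dimensionality is enough.

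\begin{cor2}\label{C:K3type}
A surface or fourfold of K3 type with finite-dimensional motive has at most one MCK decomposition.
\end{cor2}

\subsection{Organization of the paper}
The criterion by derivations is established in \S\ref{S:derivations}. Descent is proved in \S\ref{S:descent} and uniqueness in \S\ref{S:unique}, where we also list the MCK decompositions of abelian varieties. In \S\ref{S:families} we treat Voisin's multiplicative decompositions of derived direct images, for which no conjectural hypothesis is needed.

\subsection{Notation and conventions}
Varieties are irreducible and defined over $\C$. Chow groups and cohomology have rational coefficients. Chow motives are contravariant, as in \cite{andre}, with unit object $\one$. Their cohomology is a graded vector space, subject to the Koszul sign rule. For $X$ smooth projective of dimension $d$, we have $\End\h(X)=\CH^d(X\times X)$. We write $\mu\colon\h(X)\otimes\h(X)\to\h(X)$ for the product, given by the small diagonal, and $\epsilon\colon\h(X)\to\one(-d)$ for push-forward to a point. A class in $\CH^p(X)$ is \emph{of grade $0$} for $\{\pi^i\}$ if it is fixed by $\pi^{2p}$.

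\section{Derivations of the Chow motive}\label{S:derivations}

\subsection{Gradings and derivations}
Let $(A,\mu)$ be a commutative algebra in a $\Q$-linear pseudo-abelian tensor category. For $D\in\End A$, set
\[
\partial D:=D\circ\mu-\mu\circ(D\otimes\id+\id\otimes D)\ \in\ \Hom(A\otimes A,A).
\]
We call $D$ a \emph{derivation} if $\partial D=0$. A \emph{grading} of $A$ is a finite decomposition $A=\bigoplus_{i\in\mathds Z}A^i$ whose projectors $\pi^i$ satisfy $\pi^k\circ\mu\circ(\pi^i\otimes\pi^j)=0$ whenever $k\neq i+j$.

\begin{lem}\label{lem:grading}
If $\{\pi^i\}$ is a grading of $A$, then $\sum_i i\,\pi^i$ is a derivation. Conversely, let $H$ be a derivation annihilated by a non-zero polynomial all of whose roots are integers. Then the generalized eigenspaces of $H$ form a grading of $A$.
\end{lem}

\begin{proof}
For any decomposition we have
\begin{equation}\label{eq:partialH}
\partial\Bigl(\sum_i i\,\pi^i\Bigr)=\sum_{i,j,k}(k-i-j)\,\pi^k\circ\mu\circ(\pi^i\otimes\pi^j),
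\end{equation}
which gives the first assertion.

Now suppose that $\prod_{i\in I}(H-i)^m=0$, with $I$ a finite set of integers. The Chinese remainder theorem gives orthogonal idempotents $\pi^i\in\Q[H]$, with sum $\id$, such that $(H-i)^m\pi^i=0$. Since $H$ is a derivation,
\[
(H-i-j)\circ\mu=\mu\circ\bigl((H-i)\otimes\id+\id\otimes(H-j)\bigr).
\]
By the binomial formula, $(H-i-j)^{2m}\circ\mu\circ(\pi^i\otimes\pi^j)=0$. For $k\neq i+j$, the endomorphism $H-i-j$ is invertible on the image of $\pi^k$. Hence $\pi^k\circ\mu\circ(\pi^i\otimes\pi^j)=0$.
\end{proof}

\subsection{A linear criterion}
Let $X$ be a smooth projective variety of dimension $d$. An MCK decomposition of $X$ is a grading $\h(X)=\bigoplus_{i=0}^{2d}\h^i(X)$ such that $\h^i(X)$ has cohomology $\HH^i(X)$.

\begin{defn}[Euler derivation]
An \emph{Euler derivation} of $X$ is a derivation of $\h(X)$ that acts on $\HH^i(X)$ as multiplication by $i$, for every $i$.
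\end{defn}

\begin{thm}\label{thm:criterion}
Consider the following conditions:
\begin{enumerate}[$(i)$]
\item $X$ has an MCK decomposition;
\item $X$ has an Euler derivation annihilated by a non-zero polynomial all of whose roots are non-negative integers;
\item $X$ has an Euler derivation.
\end{enumerate}
Then $(i)\Leftrightarrow(ii)\Rightarrow(iii)$. If $X$ satisfies {\rm(N)}, all three are equivalent.
\end{thm}

\begin{proof}
For $(i)\Rightarrow(ii)$, take $\sum_i i\,\pi^i$. The implication $(ii)\Rightarrow(iii)$ is trivial. For any Euler derivation $H$, the correspondence $\prod_{i=0}^{2d}(H-i)$ is homologically trivial, so (N) gives $(iii)\Rightarrow(ii)$.

Let $H$ be as in $(ii)$. Lemma~\ref{lem:grading} gives a grading $\h(X)=\bigoplus_{i\geq0}A^i$. The cohomology of $A^i$ is the generalized $i$-eigenspace of $H$ in $\HH^*(X)$, which is $\HH^i(X)$. It remains to show that $A^i=0$ for $i>2d$.

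The space $\Hom(\h(X),\one(-d))=\CH^0(X)$ is spanned by $\epsilon$. Thus $\epsilon\circ H$ is a multiple of $\epsilon$, and the action on $\HH^{2d}(X)$ shows that $\epsilon\circ H=2d\,\epsilon$. Therefore $\epsilon$ vanishes on $A^k$ for $k\neq 2d$. If $i>2d$, then $\epsilon\circ\mu$ vanishes on $A^i\otimes A^j$ for every $j\geq 0$. By Poincar\'e duality for Chow motives, the pairing $\epsilon\circ\mu$ induces an isomorphism $\h(X)\simeq\h(X)^\vee(-d)$. Hence $A^i=0$.
\end{proof}

\begin{rmk}[The obstruction class]
Assume that the K\"unneth projectors of $X$ are algebraic, and choose $H_0\in\CH^d(X\times X)$ acting by $i$ on each $\HH^i(X)$. The class
\[
\mathrm{ob}(X):=[\partial H_0]\ \in\ \CH^{2d}(X^3)\big/\partial\bigl(\CH^d(X\times X)_{\hom}\bigr)
\]
does not depend on $H_0$. Under (N), it vanishes if and only if $X$ has an MCK decomposition.

Suppose that $X$ is a curve or a regular surface, and that $H_0$ comes from the Chow--K\"unneth decomposition defined by a point $z$. Then \eqref{eq:partialH} gives $\partial H_0=-d\,\Gamma_3(X,z)$, where $\Gamma_3$ is the modified small diagonal. So $\mathrm{ob}(X)$ extends to all dimensions the obstruction used in \cite[Propositions~3.1 and~4.1]{FLV}.
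\end{rmk}

\subsection{Lefschetz operators}
Let $\h(X)=\bigoplus_i\h^i(X)$ be an MCK decomposition and let $\eta\in\CH^1(X)$ be of grade $0$. Multiplication by $\eta$ is then homogeneous of degree $2$. We say that \emph{motivic hard Lefschetz} holds for $\eta$ if $\eta^{d-i}\colon\h^i(X)\to\h^{2d-i}(X)(d-i)$ is an isomorphism for all $i\leq d$. The next lemma is a classical argument of Blanchard \cite{Bla}.

\begin{lem}\label{lem:lefschetz}
Assume motivic hard Lefschetz for $\eta$. An endomorphism of $\h(X)$ that is homogeneous of negative degree and commutes with $\eta$ is zero. The same holds for endomorphisms of $\HH^*(X)$ and any ample class $\eta$.
\end{lem}

\begin{proof}
Write $M=\bigoplus M^i$ for either object, and omit Tate twists. For $i\leq d$, the map $\eta\colon M^{i-2}\to M^i$ has the retraction $(\eta^{d-i+2})^{-1}\circ\eta^{d-i+1}$. Its kernel $P^i$ is a direct summand killed by $\eta^{d-i+1}$, and $M$ is the direct sum of the $\eta^jP^i$ with $0\leq j\leq d-i$.

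Let $D$ have degree $-k<0$ and commute with $\eta$. Then $\eta^{d-i+k}\circ D$ vanishes on $P^i$. As $\eta^{d-i+k}$ is an isomorphism on $M^{i-k}$, the map $D$ vanishes on each $P^i$, hence on $M$.
\end{proof}

\section{Descent}\label{S:descent}

\subsection{Pushing derivations forward}

\begin{lem}\label{lem:compress}
Let $\iota\colon B\to A$ be a morphism of commutative algebras in an additive tensor category, and let $r\colon A\to B$ be $B$-linear. If $D$ is a derivation of $A$, then $r\circ D\circ\iota$ is a derivation of $B$.
\end{lem}

\begin{proof}
Linearity means that $r\circ\mu_A\circ(\id\otimes\iota)=\mu_B\circ(r\otimes\id)$. By commutativity, the same holds with the two factors exchanged. Therefore
\[
rD\iota\circ\mu_B=rD\circ\mu_A\circ(\iota\otimes\iota)=r\circ\mu_A\circ(D\iota\otimes\iota+\iota\otimes D\iota)=\mu_B\circ(rD\iota\otimes\id+\id\otimes rD\iota).\qedhere
\]
\end{proof}

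\begin{lem}\label{lem:retraction}
Let $f\colon X\to Y$ be a surjective morphism of smooth projective varieties. There is an $\h(Y)$-linear morphism $r\colon\h(X)\to\h(Y)$ such that $r\circ f^*=\id$.
\end{lem}

\begin{proof}
Put $e=\dim X-\dim Y$. Let $\alpha\in\CH^e(X)$ be the $e$-th power of an ample class, divided by its degree on the general fibre of $f$, so that $f_*\alpha=[Y]$. Define $r$ to be multiplication by $\alpha$ followed by $f_*$. As a correspondence, $r$ is the push-forward of $\alpha$ along $x\mapsto(x,f(x))$.

The composite $r\circ f^*$ is the push-forward of $\alpha$ along $x\mapsto(f(x),f(x))$, which is $\Delta_Y$. By the projection formula, both $r\circ\mu_X\circ(\id\otimes f^*)$ and $\mu_Y\circ(r\otimes\id)$ equal the push-forward of $\alpha$ along the map $X\to X\times Y\times Y$, $x\mapsto(x,f(x),f(x))$.
\end{proof}

\begin{prop}\label{prop:euler}
With $f$ and $r$ as above, let $H$ be an Euler derivation of $X$. Then $H_Y:=r\circ H\circ f^*$ is an Euler derivation of $Y$.
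\end{prop}

\begin{proof}
It is a derivation by Lemma~\ref{lem:compress}. Both $f^*$ and $r$ preserve cohomological degree, so $H_Y$ acts on $\HH^i(Y)$ as $i\cdot r\circ f^*=i\cdot\id$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:descent}}
Put $H=\sum_i i\,\pi^i$, and let $H_Y$ be the Euler derivation of Proposition~\ref{prop:euler}.

In case $(a)$, Theorem~\ref{thm:criterion} applies directly. Note that $\h(Y)$ is a direct summand of $\h(X)$ by Lemma~\ref{lem:retraction}, so it is finite-dimensional if $\h(X)$ is.

For the other two cases, consider the idempotent $p:=f^*\circ r\in\End\h(X)$, and write
\[
p=\sum_kp_k,\qquad p_k:=\sum_i\pi^{i+k}\circ p\circ\pi^i .
\]
In case $(b)$, we have $p_k=0$ for $k>0$. In case $(c)$, let $\eta\in f^*\CH^1(Y)$ be the given class. Since $p$ is $\h(Y)$-linear, it commutes with $\eta$. Since $\eta$ is homogeneous, so does each $p_k$. Lemma~\ref{lem:lefschetz} then gives $p_k=0$ for $k<0$.

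Let $T\subset\End\h(X)$ be the subalgebra spanned by the homogeneous endomorphisms of degree $\leq0$ in case $(b)$, and of degree $\geq0$ in case $(c)$. Let $J\subset T$ be spanned by those of non-zero degree. Then $J$ is a nilpotent ideal, $p$ and $H$ lie in $T$, and $H$ is central in $T/J$. For every $n\geq0$ we get
\[
f^*\circ H_Y^n\circ r=(p\circ H)^n\circ p\equiv H^n\circ p\pmod J .
\]
The polynomial $P(t)=\prod_{i=0}^{2\dim X}(t-i)$ annihilates $H$, so $f^*\circ P(H_Y)\circ r\in J$. For $m$ large, it follows that
\[
0=\bigl(f^*\circ P(H_Y)\circ r\bigr)^m=f^*\circ P(H_Y)^m\circ r .
\]
Composing with $r$ on the left and $f^*$ on the right gives $P(H_Y)^m=0$. Thus $Y$ satisfies condition $(ii)$ of Theorem~\ref{thm:criterion}.\qed

\begin{rmk}[The morphism need not be graded]\label{rmk:notgraded}
The theorem does not assert that $f^*$ respects the two decompositions, and in general this cannot be arranged. A hyperelliptic curve $C$ of genus at least $2$ has a unique MCK decomposition, whose zero-cycles of grade $0$ are the multiples of $K_C$; see \cite[Proposition~3.1 and Example~3.2]{FLV}. Choose $f\colon C\to\PP^1$ whose fibre class is not proportional to $K_C$. Then neither $f^*$ nor ${}^t\Gamma_f\circ\Gamma_f$ is of grade $0$.
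\end{rmk}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{C:intro}]
The varieties listed in $(i)$ have finite-dimensional motives and MCK decompositions; see \cite[\S\S2--3]{FLV}, and \cite{FTV} for generalized Kummer varieties. Both properties pass to products, so Theorem~\ref{T:descent}$(a)$ applies. Assertion $(ii)$ is the contrapositive of Theorem~\ref{T:descent}$(a)$.
\end{proof}

\begin{cor}\label{cor:consequences}
Let $Y$ and $Y'$ be smooth projective varieties satisfying {\rm(N)}.
\begin{enumerate}[$(i)$]
\item The product $Y\times Y'$ has an MCK decomposition if and only if both factors do.
\item If $Y$ contains no rational curve, then $Y$ has an MCK decomposition if and only if some smooth projective variety with a dominant rational map to $Y$ has one.
\item If $Y$ is a minimal surface of non-negative Kodaira dimension, then $Y$ has an MCK decomposition if and only if some smooth projective surface birational to $Y$ has one.
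\end{enumerate}
\end{cor}

\begin{proof}
In $(i)$, a tensor product of gradings is a grading, and the converse is descent along the projections. In $(ii)$ and $(iii)$, the rational maps to $Y$ that occur are morphisms.
\end{proof}

\begin{ex}[Varieties that are not dominated]
A very general curve $C$ of genus at least $3$ has no MCK decomposition \cite[Example~3.3]{FLV}. Hence no smooth projective variety whose function field contains $\C(C)$ has one.

There are also rational examples. Beauville's Fano threefolds recalled in \cite[Example~2.11]{FLV} have no MCK decomposition. They are blow-ups of $\PP^3$ along curves, so their motives are of abelian type. Therefore none of them is the image of a variety with an MCK decomposition.
\end{ex}

\begin{ex}[Varieties with vanishing first Chern class]
Let $Y$ be a smooth projective variety with $c_1(Y)=0$. If the simply connected factors of a Beauville--Bogomolov cover of $Y$ have finite-dimensional motives and MCK decompositions, then $Y$ has an MCK decomposition. No compatibility with the deck transformations is needed. Granting Kimura's conjecture, the conjecture of Shen and Vial thus implies its extension to all smooth projective holomorphic symplectic varieties and their smooth quotients.
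\end{ex}

\section{Uniqueness}\label{S:unique}

The difference of two Euler derivations is a homologically trivial derivation. We bound such derivations by means of the derivations of the cohomology ring.

\subsection{Derivations of the cohomology ring}
Let $X$ be smooth projective of dimension $d$, with ample class $\eta$. Denote by $\Der^k$ the space of graded derivations of $\HH^*(X)$ of degree $k$. It is a Hodge substructure of $\End\HH^*(X)$. Parts $(i)$ and $(ii)$ below are classical; see \cite{Bla, Mei}.

\begin{lem}\label{lem:blanchard}
\begin{enumerate}[$(i)$]
\item $\Der^{-k}=0$ for $k\geq2$.
\item The map $\Der^{-1}\to\HH^1(X)(1)$, $D\mapsto D(\eta)$, is injective.
\item If $\Der^{-1}\neq0$, then $\chi(X,\Omega^p_X)=0$ for all $p$.
\end{enumerate}
\end{lem}

\begin{proof}
A derivation that kills $\eta$ commutes with it, so it vanishes by Lemma~\ref{lem:lefschetz} if its degree is negative. This proves $(ii)$, and $(i)$ for $k\geq3$. For $k=2$, the class $D(\eta)$ is a scalar, and $0=D(\eta^{d+1})=(d+1)D(\eta)\eta^d$ shows that it is zero.

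Suppose that $\Der^{-1}\neq0$. By $(ii)$ and Hodge symmetry, there is a complex derivation $D$ of type $(0,-1)$ with $a:=D(\eta)\in\HH^{1,0}(X)$ non-zero. Applying $D$ to the relation $\bar a\,\eta^d=0$ gives
\[
D(\bar a)\,\eta^d=d\;\bar a\,a\,\eta^{d-1}.
\]
The right-hand side is non-zero by the Hodge--Riemann relations, so the scalar $D(\bar a)$ is non-zero. The identity $D(\bar a x)+\bar aD(x)=D(\bar a)\,x$ now shows that the complex $\HH^{p,\bullet}(X)$, with differential given by multiplication by $\bar a$, is acyclic. Its Euler characteristic is $\chi(X,\Omega_X^p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:unique}}
Let $\mathcal C$ be the pseudo-abelian rigid tensor category generated by $\h(X)$ and the Tate motives. We first observe:
\begin{equation}\label{eq:split}
\text{a morphism in $\mathcal C$ that is injective on cohomology is split injective.}
\end{equation}
Indeed, the Lefschetz standard conjecture for $X$ implies that homological and numerical equivalence agree on all powers of $X$ \cite{Kle}. So $\mathcal C$ modulo homological equivalence is semisimple abelian \cite{J92}, and the morphism has a left inverse modulo homological equivalence. All objects of $\mathcal C$ are finite-dimensional, so the composite differs from the identity by a nilpotent endomorphism \cite[Proposition~7.5]{Kimura}, and is therefore invertible.

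Fix an MCK decomposition $\{\pi^i\}$ of $A:=\h(X)$ satisfying (V), and put $H=\sum_i i\,\pi^i$. The decomposition induces gradings on the motives $E:=A^\vee\otimes A$ and $F:=(A\otimes A)^\vee\otimes A$. The formula defining $\partial$ gives a morphism $\partial\colon E\to F$, which respects these gradings because $\mu$ does. The derivations of $A$ form the kernel of $\Hom(\one,E)\to\Hom(\one,F)$. In particular, the homogeneous components of a derivation are derivations. On cohomology, the kernel of $E^k\to F^k$ is $\Der^k$.

\medskip\noindent\emph{Step 1: derivations of negative degree.}
For $k\geq2$, the morphism $E^{-k}\to F^{-k}$ is split injective, by Lemma~\ref{lem:blanchard}$(i)$ and \eqref{eq:split}. So $A$ has no non-zero derivation of degree $-k$.

Let $G$ be the space of derivations of $A$ of degree $-1$, and let $\eta$ be the grade-$0$ component of an ample class. By Lemma~\ref{lem:blanchard}$(ii)$ and \eqref{eq:split}, the morphism
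\[
E^{-1}\longrightarrow F^{-1}\oplus\h^1(X)(1),
\]
given by $\partial$ and by evaluation at $\eta$, is split injective. Hence $D\mapsto D(\eta)$ embeds $G$ in $\pi^1_*\CH^1(X)\subset\Pic^0(X)\otimes\Q$. If $\HH^1(X)=0$, or if some $\chi(X,\Omega^p_X)$ is non-zero, then $\Der^{-1}=0$. In that case $E^{-1}\to F^{-1}$ is already split injective, and $G=0$.

\medskip\noindent\emph{Step 2: $G$ acts freely.}
The elements of $G$ commute with each other, since their brackets are derivations of degree $-2$. Each $D\in G$ is nilpotent. It is also homologically trivial, because a morphism of motives preserves cohomological degree. So $\exp(D)$ is an algebra automorphism of $A$ inducing the identity on cohomology, and $G$ acts by conjugation on the set of MCK decompositions. From $[D,H]=D$ we obtain
\begin{equation}\label{eq:conj}
\exp(D)\circ H\circ\exp(-D)=H+D .
\end{equation}
The stabilizer of $\{\pi^i\}$ is therefore trivial.

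\medskip\noindent\emph{Step 3: $G$ acts transitively.}
Let $\{\varpi^i\}$ be any MCK decomposition, and put $H'=\sum_i i\,\varpi^i$. The derivation $H'-H$ has no component of positive degree by (V), and none of degree $\leq-2$ by Step~1. Thus
\[
H'=H+D_0+D,
\]
where $D\in G$ and $D_0$ has degree $0$. The endomorphism $D_0$ is homologically trivial, hence nilpotent.

The polynomial $P(t)=\prod_{j=0}^{2d}(t-j)$ annihilates $H'$. As $H'$ is triangular with respect to $\{\pi^i\}$, it also annihilates the diagonal block $i+D_0$ on each $\h^i(X)$. The factors $i-j+D_0$ with $j\neq i$ are invertible, so $D_0=0$. By \eqref{eq:conj}, $H'=\exp(D)\circ H\circ\exp(-D)$. Since the $\varpi^i$ and the $\pi^i$ are the spectral projectors of $H'$ and $H$, we conclude that $\varpi^i=\exp(D)\circ\pi^i\circ\exp(-D)$ for all $i$.\qed

\subsection{Varieties of K3 type}
Corollary~\ref{C:K3type} is a special case of the following statement, which also applies to Fano threefolds and to Calabi--Yau threefolds with finite-dimensional motive.

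\begin{cor}
Let $X$ be a smooth projective variety of dimension $d$, with $2\leq d\leq4$, whose motive is finite-dimensional. Assume that $h^{p,q}(X)=0$ whenever $p\neq q$ and $p+q\neq d$. Then $X$ has at most one MCK decomposition.
\end{cor}

\begin{proof}
By the Lefschetz theorem on $(1,1)$-classes and hard Lefschetz, $\HH^i(X)$ is spanned by algebraic classes for $i\neq d$. This implies the Lefschetz standard conjecture for $X$. Moreover $\HH^1(X)=0$. By Theorem~\ref{T:unique}, it suffices to check that every Chow--K\"unneth decomposition of $X$ satisfies (V).

By finite-dimensionality, for $i\neq d$ the motive $\h^i(X)$ is zero if $i$ is odd, and is a sum of copies of $\one(-i/2)$ if $i$ is even. There are no non-zero morphisms between distinct Tate twists. It remains to consider morphisms $\one(-a)\to\h^d(X)$ and $\h^d(X)\to\one(a-d)$ with $2a<d$. For degree reasons, both are given by homologically trivial classes in $\CH^a(X)$. These vanish, since $a\leq1$ and $\HH^1(X)=0$.
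\end{proof}

\subsection{Abelian varieties}
An abelian variety $B$ has a canonical MCK decomposition \cite{DM, Kun}. The summand $\h^1(B)$ is primitive for the group law, and $\h^i(B)=\operatorname{Sym}^i\h^1(B)$. Restriction to points identifies $\Hom(\h^1(B),\one)$ with $B(\C)\otimes\Q$ \cite{Beau}. The next result needs no conjectural hypothesis.

\begin{prop}\label{prop:albanese}
Let $\{\pi^i\}$ be an MCK decomposition of $X$ and let $a\colon X\to B$ be a morphism to an abelian variety. After composing $a$ with a translation, $a^*\colon\h(B)\to\h(X)$ respects the gradings. In particular, the MCK decompositions of $B$ are exactly the translates of the canonical one.
\end{prop}

\begin{proof}
We claim that a homologically trivial morphism $\h^1(B)\to\h(X)$ factors through the unit $u\colon\one\to\h(X)$. The motive $\h^1(B)$ is a direct summand of $\h^1(C)$ for some curve $C$. A homologically trivial morphism $\h(C)\to\h(X)$ is an element of $(\Pic^0(C)\oplus\Pic^0(X))\otimes\Q$. Its first component factors through $u$. Its second factors through $\epsilon\colon\h(C)\to\one(-1)$, and so vanishes on $\h^1(C)$. This proves the claim.

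The unit lands in $\h^0(X)$, because $\CH^0(X)$ injects into cohomology. For $j\neq1$, the restriction of $\pi^j\circ a^*$ to $\h^1(B)$ is homologically trivial. By the claim, it vanishes for $j\geq2$, and for $j=0$ it has the form $u\circ x$ with $x\in B(\C)\otimes\Q$. Translating $a$ by $y\in B(\C)$ replaces $x$ by $x+y$. As $B(\C)$ is divisible, we can arrange that $x=0$. Then $a^*$ maps $\h^1(B)$ to $\h^1(X)$, and by multiplicativity it maps $\h^i(B)$ to $\h^i(X)$ for all $i$. For the last assertion, take $X=B$ and $a=\id$.
\end{proof}

\section{Multiplicative decomposition theorems}\label{S:families}

Let $g\colon\XX\to S$ be a surjective projective morphism of smooth quasi-projective varieties. Cup product makes $Rg_*\Q$ a commutative algebra in the pseudo-abelian tensor category $D^b_c(S,\Q)$. By the decomposition theorem \cite{BBD}, it is a direct sum of objects $A^k$ such that $A^k[k+\dim S]$ is perverse. We call such a decomposition \emph{multiplicative} if it is a grading of the algebra. When $g$ is smooth, $A^k\simeq R^kg_*\Q[-k]$ and this is Voisin's notion \cite{Voi}; for singular fibres, see \cite{MD}. In this setting the analogues of our conjectural hypotheses are theorems.

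\begin{thm}\label{thm:families}
Assume that $Rg_*\Q$ has a multiplicative decomposition.
\begin{enumerate}[$(i)$]
\item Suppose that $g=g'\circ f$, where $f\colon\XX\to\YY$ is surjective, $\YY$ is smooth and $g'\colon\YY\to S$ is projective. Then $Rg'_*\Q$ has a multiplicative decomposition over all of $S$.
\item Suppose that $g$ is smooth with connected fibres, and that a fibre $X$ satisfies $\HH^1(X)=0$ or $\chi(X,\Omega^p_X)\neq0$ for some $p$. Then the multiplicative decomposition of $Rg_*\Q$ is unique.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ be the derivation of $A:=Rg_*\Q$ that acts by $k$ on $A^k$.

$(i)$ Choose $\alpha$ as in Lemma~\ref{lem:retraction}. Cup product with $\alpha$, followed by the Gysin map, is a retraction $Rf_*\Q_\XX\to\Q_\YY$ of the unit. Applying $Rg'_*$ gives an $Rg'_*\Q$-linear retraction $r$ of $f^*\colon Rg'_*\Q\to A$. By Lemma~\ref{lem:compress}, $H_\YY:=r\circ H\circ f^*$ is a derivation. It acts by $k$ on the perverse cohomology sheaf of degree $k+\dim S$.

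An endomorphism of a bounded complex that is zero on all perverse cohomology sheaves is nilpotent. So $H_\YY$ is annihilated by a non-zero polynomial whose roots are integers, and Lemma~\ref{lem:grading} gives a grading of $Rg'_*\Q$. Its $k$-th piece has perverse cohomology only in degree $k+\dim S$, as required.

$(ii)$ Here $A$ is dualizable. As in the proof of Theorem~\ref{T:unique}, the morphism $\partial\colon A^\vee\otimes A\to(A\otimes A)^\vee\otimes A$ is graded. Its component of degree $-k$ has the form $\mathcal E_k[k]\to\mathcal F_k[k]$ for a morphism of local systems $\mathcal E_k\to\mathcal F_k$, whose kernel has stalk $\Der^{-k}$. For $k\geq1$ this morphism is injective by Lemma~\ref{lem:blanchard}, hence split injective by Deligne's semisimplicity theorem \cite[Th\'eor\`eme~4.2.6]{Del}. So $A$ has no non-zero derivation of negative degree.

Let $H'$ be the derivation attached to another multiplicative decomposition. The components of $H'-H$ of positive degree lie in negative Ext groups between sheaves, and thus vanish. Its component of degree $0$ vanishes because $H$ and $H'$ agree on cohomology sheaves. Its components of negative degree are derivations, so they vanish too. Hence $H'=H$, and the two decompositions coincide.
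\end{proof}

\end{document}
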